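\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\cl}{\operatorname{cl}}

\title{On the threshold bias of factor games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Maker-Breaker $H$--factor game, Maker tries to occupy vertex-disjoint copies of a fixed graph $H$ that cover all vertices of $K_n$. Liebenau and Nenadov found the threshold bias of this game when $H$ is a clique on at least four vertices. We determine it up to a factor $n^{o(1)}$ for every graph $H$, and for every uniform hypergraph. The exponent is given by an explicit rooted version of the $2$--density. It shows that Breaker can do essentially no better than to keep a single vertex uncovered. The proof extends the winning criteria of Kusch, Ru\'e, Spiegel and Szab\'o to rooted games, and then completes the factor by hiding it among uniformly random moves.
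\end{abstract}

\section{Introduction}

Let $H$ be an $r$--uniform hypergraph (or \emph{$r$--graph}) on $v$ vertices, where $r\geq2$, and let $n$ be a multiple of $v$. An \emph{$H$--factor} on $[n]$ is a collection of $n/v$ vertex-disjoint copies of $H$. Factors are among the most basic spanning structures. Their thresholds in random graphs were a long-standing problem until the work of Johansson, Kahn and Vu~\cite{JKV}.

We study the corresponding problem for the biased games of Chv\'atal and Erd\H{o}s~\cite{CE}. Maker and Breaker alternately occupy free edges of the complete $r$--graph $K_n^{(r)}$. Maker starts and takes one edge per turn, while Breaker takes up to $q$. In the \emph{$H$--factor game} Maker wins if his edges contain an $H$--factor. The \emph{threshold bias} $q_H(n)$ is the least $q$ for which Breaker has a winning strategy.

If Maker needs only one copy of a graph $H$, then by a theorem of Bednarska and {\L}uczak~\cite{BL} the threshold bias has order $n^{1/m_2(H)}$. Here $m_2(H)$ is the maximum of $(e(F)-1)/(v(F)-2)$ over the subgraphs $F$ with at least three vertices. Kusch, Ru\'e, Spiegel and Szab\'o~\cite{KRSS} turned the proof into a pair of general criteria, which also cover $r$--graphs. Their Maker plays uniformly at random. Their Breaker spends part of his bias on an Erd\H{o}s-Selfridge strategy against clusters of winning sets, after which so few threats arise that he can answer them with the rest.

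Spanning structures behave differently, since Breaker can concentrate on one vertex. Ferber, Krivelevich and Naves~\cite{FKN} gave a random strategy that protects all degrees. Allen, B\"ottcher, Kohayakawa, Naves and Person~\cite{ABKNP} also protected neighbourhoods, and showed that Maker builds every graph of maximum degree $\Delta\geq2$ against a bias of order $(n/\log n)^{1/\Delta}$. This is sharp up to the logarithm for $K_3$--factors and $K_4$--factors. For larger cliques the answer is as follows.

\begin{theorem}[Liebenau-Nenadov~\cite{LN}]\label{thm:LN}
For every $s\geq4$ we have $q_{K_s}(n)=\Theta(n^{2/(s+2)})$.
\end{theorem}

Both~\cite{ABKNP} and~\cite{LN} are concerned with the general problem of finding the threshold bias for a given spanning graph. To our knowledge, no formula for general $H$--factors has even been proposed. For the pentagon, the results above leave the exponent between $1/2$ and $3/4$.

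We determine the exponent for every $H$. The first task is to understand the game in which Maker has to cover one prescribed vertex. Its game hypergraph is very irregular, so the criteria of~\cite{KRSS} do not determine its threshold bias. We show that both of their strategies can be adapted and still match. Maker again chooses uniformly at random, but treats the edges of $H$ one after another, each on its own time scale. Breaker again suppresses clusters, and he ignores a copy until Maker holds one of two designated edges. The second task is to pass from single vertices to a factor.

\subsection{Rooted Winning Criteria}

For $D\subseteq V(H)$ let $e(D)$ be the number of edges of $H$ inside $D$. We define the \emph{rooted density} of $H$ at a vertex $x$ by
\begin{equation}\label{eq:def}
m(H,x)=\max_{F,f_1,f_2}\ \min_{D}\ \frac{e(F)-e(D)}{|F|-|D|}.
\end{equation}
The maximum is over all sets $F\subseteq V(H)$ containing $x$ and all pairs of distinct edges $f_1,f_2$ inside $F$. The minimum is over all sets $D\subsetneq F$ that contain $x$ and at least one of $f_1,f_2$. Such a set exists because $f_1\cup\{x\}\neq f_2\cup\{x\}$. If $H$ has only one edge we put $m(H,x)=0$. Throughout, $H$ has at least one edge.

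The criterion for Maker lets him win many rooted games at once. An \emph{$\eta$--target} is a pair $(W,\mA)$, where $\emptyset\neq W\subseteq[n]$ and $\mA$ is a set of at least $|W|n^{v-1-\eta}$ injections $\varphi:V(H)\to[n]$ with $\varphi(x)\in W$. Maker \emph{reaches} the target if he occupies all edges of $\varphi(H)$ for some $\varphi\in\mA$.

\begin{theorem}\label{thm:Maker}
Let $x\in V(H)$ and let $0<\alpha\leq r-1$ satisfy $\alpha\, m(H,x)\leq1$. For every $\zeta>0$ there is an $\eta>0$ such that the following holds for large $n$. If $q\leq n^{\alpha-2\zeta}$ and $\mT$ is a collection of $\eta$--targets with
\[
\sum_{(W,\mA)\in\mT}2^{-|W|n^{r-1-\zeta}/q}\leq1,
\]
then Maker can reach all targets in $\mT$ against bias $q$, even as the second player.
\end{theorem}

The criterion for Breaker shows that the condition $\alpha\,m(H,x)\leq1$ cannot be weakened.

\begin{theorem}\label{thm:Breaker}
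Let $x\in V(H)$ and $\beta\, m(H,x)>1$. For large $n$ and any $w\in[n]$, Breaker with bias $n^\beta$ can prevent all copies of $H$ in which $x$ is mapped to $w$.
\end{theorem}

\subsection{Factor Games}

Our main result says that the best choice of root decides the factor game. Let
\[
m^\star(H)=\max\Big\{\frac1{r-1},\ \min_{x\in V(H)}m(H,x)\Big\}.
\]

\begin{theorem}\label{thm:main}
For every $r\geq2$ and every $r$--graph $H$ with at least one edge, the threshold bias of the $H$--factor game satisfies
\[
q_H(n)=n^{1/m^\star(H)+o(1)}
\]
as $n\to\infty$ through the multiples of $v(H)$.
\end{theorem}

For example, the $C_s$--factor game has threshold bias $n^{1-1/\lceil s/2\rceil+o(1)}$, so the exponent for the pentagon is $2/3$. For cliques we recover the exponent of Theorem~\ref{thm:LN}, though not its precision.

\medskip
\noindent{\bf Outline.} We prove Maker's criterion in \emph{Section~\ref{sec:Maker}} and Breaker's criterion in \emph{Section~\ref{sec:Breaker}}. Theorem~\ref{thm:main} is derived in \emph{Section~\ref{sec:factor}}. \emph{Section~\ref{sec:remarks}} contains examples and open questions.

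\section{Proof of Theorem~\ref{thm:Maker} -- Maker's Strategy}\label{sec:Maker}

We first treat a single target in an auxiliary \emph{veto game}. A player called Builder picks $r$--subsets of $[n]$ one at a time, with repetitions allowed. Before her $t$--th pick an opponent vetoes at most
\begin{equation}\label{eq:veto}
n^{\alpha-\zeta}\,t+|W|\,n^{r-1-\zeta}
\end{equation}
of the $r$--sets, for that pick only. Builder wins if within $n^{r+1}$ picks she has picked all edges of $\varphi(H)$ for some $\varphi\in\mA$. The opponent resembles the Breaker with a budget studied in~\cite{LNR}.

\begin{proposition}\label{prop:veto}
Let $x$ and $\alpha$ be as in Theorem~\ref{thm:Maker}. For every $\zeta>0$ there is an $\eta>0$ such that, for large $n$, Builder wins the veto game for every $\eta$--target.
\end{proposition}

We first deduce the theorem from this. Sequences of picks act as the fingerprints of the container method~\cite{BMS,ST}, which was applied to games by Nenadov, Steger and Stojakovi\'c~\cite{NSS}.

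\begin{proof}[Proof of Theorem~\ref{thm:Maker} from Proposition~\ref{prop:veto}]
Fix a target. Call a sequence of picks \emph{promising} if Builder has not yet won but can force a win from there. To a promising sequence of length $t-1$ associate the set $S$ of all picks that either win or extend it to a promising sequence. Then $|S|$ exceeds~\eqref{eq:veto}, since otherwise the opponent could veto all of $S$.

By Beck's criterion~\cite{Beck82}, with the roles of the players exchanged, Maker as second player can occupy an element of each set in a family whenever $\sum_S2^{-|S|/q}<1/2$. Taken over all targets and all promising sequences, this sum is at most
\[
\sum_{(W,\mA)\in\mT}2^{-|W|n^{r-1-\zeta}/q}\sum_{t\geq1}n^{r(t-1)}2^{-tn^{\zeta}}=o(1).
\]
So let Maker meet all the sets $S$. For any target, start from the empty sequence and repeatedly append one of Maker's edges from the associated set. This ends in a win for Builder that uses only Maker's edges.
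\end{proof}

\subsection{Preliminaries for the proof of Proposition~\ref{prop:veto}}

The following standard moment estimate will serve both players.

\begin{lemma}\label{lem:moments}
Let $J$ be an $r$--graph, let $S\subseteq V(J)$ and $0<p\leq1$, and let $V_y\subseteq[n]$ for $y\in V(J)\setminus S$. Fix an injection $S\to[n]$ and consider its injective extensions $\varphi$ to $V(J)$ with $\varphi(y)\in V_y$. Let $u(\varphi_1,\dots,\varphi_t)$ be the number of distinct sets $\varphi_j(f)$, where $f$ ranges over the edges of $J$ not contained in $S$. Then, for some $C=C(J,t)$,
\[
\sum_{\varphi_1,\dots,\varphi_t}p^{u(\varphi_1,\dots,\varphi_t)}\leq(CM)^t,\qquad\text{where}\quad M=\max_{S\subseteq D\subseteq V(J)}p^{e(J)-e_J(D)}\prod_{y\notin D}|V_y|.
\]
\end{lemma}

\begin{proof}
Choose the extensions in order. Let $D\supseteq S$ be the set of vertices that $\varphi_j$ maps into the image of $S$ or of an earlier extension. Given $D$, there are at most $(t\,v(J))^{v(J)}\prod_{y\notin D}|V_y|$ choices for $\varphi_j$, and each edge not contained in $D$ contributes a new $r$--set.
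\end{proof}

Next we choose the order in which Builder treats the edges of $H$. We use the predimension and closure familiar from the work of Shelah and Spencer~\cite{SS} and Hrushovski~\cite{Hr}. Write $V=V(H)$, $k=e(H)$ and $|W|=n^\omega$, and for $D\subseteq V$ put
\[
\delta(D)=|D\setminus\{x\}|+\omega\,|D\cap\{x\}|-\alpha\,e(D).
\]
This function is submodular. Hence among the supersets of an edge $f$ that minimize $\delta$ there is a unique smallest one, which we denote by $\cl(f)$. Given an order $e_1,\dots,e_k$ of the edges, define $\delta_i$ like $\delta$, but counting only the edges $e_1,\dots,e_i$.

\begin{lemma}\label{lem:order}
The edges of $H$ can be ordered so that the numbers $\ell_i=\min_{D\supseteq e_i}\delta_{i-1}(D)$ satisfy
\[
\ell_i=\delta_{i-1}(\cl(e_i))\qquad\text{and}\qquad r-1+\omega\leq\ell_1\leq\dots\leq\ell_k\leq r.
\]
\end{lemma}

\begin{proof}
We first show that distinct edges have distinct closures. Suppose that $\cl(f_1)=\cl(f_2)=C$ and let $F=C\cup\{x\}$. Let $D\subsetneq F$ contain $x$ and one of the two edges. Then $D\cap C$ is a proper subset of $C$ containing that edge, so $\delta(D\cap C)>\delta(C)$. By submodularity,
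\[
\delta(F)\leq\delta(D)+\delta(C)-\delta(D\cap C)<\delta(D),
\]
that is, $|F|-|D|<\alpha(e(F)-e(D))$. As this holds for all such $D$, we get $\alpha\,m(H,x)>1$, a contradiction.

Order the edges $f$ by increasing $\delta(\cl(f))$, breaking ties by increasing $|\cl(f)|$. Let $f\neq e_i$ be an edge inside $\cl(e_i)$. Clearly $\delta(\cl(f))\leq\delta(\cl(e_i))$. Submodularity gives $\delta(\cl(f)\cap\cl(e_i))\leq\delta(\cl(f))$, so $\cl(f)\subseteq\cl(e_i)$. The inclusion is strict by the first paragraph, and so $f$ precedes $e_i$. It follows that $\delta_{i-1}(\cl(e_i))=\delta(\cl(e_i))+\alpha$.

On the other hand, $\delta_{i-1}(D)\geq\delta(D)+\alpha$ for every $D\supseteq e_i$. Hence $\ell_i=\delta(\cl(e_i))+\alpha$, which is non-decreasing in $i$. The two outer bounds are immediate from the definition of $\ell_i$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:veto}}

It suffices to beat each fixed strategy of the opponent with positive probability. Let $\lambda_0=n^\eta$ and $\lambda_i=\lambda_{i-1}^{k+3}$, where $\eta$ is so small that $\lambda_k\leq n^{\min(\alpha,\zeta)/2}$. All maps below are injections into $[n]$ that send $x$ into $W$ if $x$ is in their domain. A \emph{placement} of $e_i$ is such a map defined on $e_i$.

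In stage $i=1,\dots,k$ Builder collects a set $G_i$ of placements of $e_i$ by picking their images. A map on $D\subseteq V$ is \emph{$i$--compatible} if its restriction to $e_j$ lies in $G_j$ whenever $j\leq i$ and $e_j\subseteq D$. Let $\mA_i$ be the set of $i$--compatible members of $\mA$. A placement of $e_i$ is \emph{heavy} if it extends to at least $n^{\delta_{i-1}(V)-\ell_i}/\lambda_i$ members of $\mA_{i-1}$.

If fewer than $n^{\ell_i}/\lambda_i$ placements are heavy, Builder gives up and collects nothing more. Otherwise she collects $\lceil n^{\ell_i-\alpha}\rceil\leq2n^{\ell_i-\alpha}$ heavy placements. Each is chosen uniformly among those that she has not yet collected and whose image is not vetoed. By Lemma~\ref{lem:order} she makes at most $2kn^{\ell_i-\alpha}$ picks up to the end of stage $i$, so~\eqref{eq:veto} is $O(n^{\ell_i-\zeta})$ during this stage. Thus at least half of the heavy placements are always available.

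If she completes stage $i$, then
\begin{equation}\label{eq:Ai}
|\mA_i|\geq n^{\delta_i(V)}/\lambda_i>0,
\end{equation}
and this also holds for $i=0$. It therefore remains to show that with probability $1-o(1)$ she never gives up.

Fix $i$. Each choice in stage $j$ equals a given placement with conditional probability at most $2\lambda_jn^{-\ell_j}$. Hence any $u$ given placements of $e_1,\dots,e_{i-1}$ are all collected with probability at most $p^u$, where $p=4\lambda_{i-1}n^{-\alpha}$. Let $\mu=(4\lambda_{i-1})^kn^\eta$. With probability $1-o(1)$ the following hold.
\begin{itemize}
\item[(a)] At most $\mu n^{\ell_i}$ maps on $\cl(e_i)$ are $(i-1)$--compatible.
\item[(b)] Every placement of $e_i$ extends to at most $\mu n^{\delta_{i-1}(V)-\ell_i}$ members of $\mA_{i-1}$.
\end{itemize}
Indeed, (a) is Markov's inequality, since $\ell_i=\delta_{i-1}(\cl(e_i))$. For (b), apply Lemma~\ref{lem:moments} to the $r$--graph on $V$ with edges $e_1,\dots,e_{i-1}$ and to $S=e_i$. Here $M\leq(4\lambda_{i-1})^kn^{\delta_{i-1}(V)-\ell_i}$. By the bound on the $t$--th moment, a given placement violates (b) with probability $O(n^{-\eta t})$. We take $t>r/\eta$ and use a union bound.

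Suppose that Builder has completed stage $i-1$ and that (a) and (b) hold. Note that $\lambda_i\geq2\mu\lambda_{i-1}$. By (a), at most $\mu n^{\ell_i}$ placements of $e_i$ occur in $\mA_{i-1}$. Those that are not heavy account for at most $\mu n^{\delta_{i-1}(V)}/\lambda_i\leq|\mA_{i-1}|/2$ members. By (b) and~\eqref{eq:Ai}, the number of heavy placements is then at least $n^{\ell_i}/(2\mu\lambda_{i-1})\geq n^{\ell_i}/\lambda_i$, so she completes stage $i$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:Breaker} -- Breaker's Strategy}\label{sec:Breaker}

Fix $\beta'<\beta$ with $\beta'm(H,x)>1$ and let $b=\lceil n^{\beta'}\rceil$. As in~\cite{BL,KRSS}, Breaker divides his bias among several strategies. Together they will need a bias of $O(b\log n)$.

\subsection{Two strategies for Breaker}

The first strategy prevents clusters. It rests on the biased Erd\H{o}s-Selfridge theorem of Beck~\cite{Beck82,Beck08}. Given a family of sets $A$, with repetitions allowed, Breaker with bias $b$ can ensure that Maker fully occupies at most $(b+1)\sum_A(b+1)^{-|A|}$ of them.

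\begin{lemma}\label{lem:clusters}
Let $J$ be an $r$--graph, $S\subseteq V(J)$ and $\kappa>0$. With bias $b$, Breaker can ensure that every injection $S\to[n]$ has at most
\[
n^\kappa\max_{S\subseteq D\subseteq V(J)}n^{v(J)-|D|}\,b^{-(e(J)-e_J(D))}
\]
extensions to an embedding of $J$ into Maker's $r$--graph.
\end{lemma}

\begin{proof}
Let $M$ be the maximum above and let $t$ be a large constant. For each injection of $S$ and each $t$--tuple of its extensions, form the set of images of the edges not contained in $S$. By Lemma~\ref{lem:moments} with $p=1/b$, Breaker can hold Maker to at most $(b+1)n^{|S|}(CM)^t$ of these sets. An injection with $X$ extensions in Maker's $r$--graph accounts for $X^t$ of them, so $X\leq n^\kappa M$.
\end{proof}

The second strategy is the harmonic sum argument of the box game~\cite{CE}.

\begin{lemma}\label{lem:box}
Suppose that the free edges carry non-negative loads, which are initially zero and which Breaker's moves never increase. Suppose that in each of the first $t$ turns, the increases caused by Maker add up to at most $I$, and Breaker then occupies the $B$ free edges of largest load, and possibly others. Then after turn $t$ every free edge has load at most $I(1+\log t)/B$.
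\end{lemma}

\begin{proof}
Suppose that $s$ free edges have average load at least $a$ after some turn. Together with the $B$ edges just occupied, they had average load at least $a$ before Breaker's move, and at least $a-I/(s+B)$ before Maker's move. Start with one edge of load $a$ after turn $t$ and go back to the beginning of the game. This gives $a\leq\sum_{j=1}^tI/(1+jB)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Breaker}}

Let $F,f_1,f_2$ attain the maximum in~\eqref{eq:def}. There is a $\kappa$ with $0<2\kappa\leq\beta'$ such that
\begin{equation}\label{eq:slack}
n^{|F|-|D|}\,b^{-(e(F)-e(D))}\leq n^{-2\kappa}
\end{equation}
for every $D\subsetneq F$ containing $x$ and one of $f_1,f_2$. Breaker will prevent all embeddings $\varphi$ of $H[F]$ with $\varphi(x)=w$.

Call such an embedding \emph{active} if it contains no edge of Breaker and Maker owns $\varphi(f_1)$ or $\varphi(f_2)$. Its \emph{weight} is $b^{-j}$, where $j$ is the number of its free edges. The \emph{load} of a free edge is the total weight of the active embeddings containing it. Breaker combines the following strategies.
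\begin{itemize}
\item[\emph{SB1:}] He occupies the $B=\lceil4\,e(F)\,b\,(1+r\log n)\rceil$ free edges of largest load, or all free edges if fewer remain.
\item[\emph{SB2:}] For each $i\in\{1,2\}$ and each set $E'$ of edges of $H[F]$ that contains neither $f_1$ nor $f_2$, he follows Lemma~\ref{lem:clusters} with $J=(F,E')$ and $S=f_i\cup\{x\}$.
\end{itemize}
We show by induction that all loads are below $1/b$ whenever Maker is about to move. This suffices, since an embedding in which Maker lacks only one free edge is active and has weight $1/b$.

Suppose that Maker occupies the edge $y$. The embeddings through $y$ that were already active now have total weight at most $1$, by induction. Consider an embedding that becomes active. It maps some $f_i$ to $y$, and the set $E'$ of its other edges owned by Maker contains neither $f_1$ nor $f_2$. By \emph{SB2}, the total weight of such embeddings with given $i$ and $E'$ is at most
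\[
r!\,n^\kappa\max_{f_i\cup\{x\}\subseteq D\subseteq F}n^{|F|-|D|}\,b^{-(e(F)-1-e_{E'}(D))}.
\]
If $D\neq F$, then $e_{E'}(D)\leq e(D)-1$ and~\eqref{eq:slack} applies. If $D=F$, then $e_{E'}(D)\leq e(F)-2$ and the term is at most $1/b\leq n^{-2\kappa}$. So the newly active embeddings have total weight $O(n^{-\kappa})$, which is at most $1$.

The increases of the loads therefore add up to at most $2e(F)$ in this turn. The game has at most $n^r$ turns, so by Lemma~\ref{lem:box} all loads are at most $1/(2b)$ after Breaker's reply. \hfill$\square$

\section{Proof of Theorem~\ref{thm:main} -- Factor Games}\label{sec:factor}

Let $x$ minimize $m(H,x)$ and put $\alpha=1/m^\star(H)$. We call the image of $x$ the \emph{root} of a copy of $H$. Fix a small $\zeta>0$, let $\gamma=\zeta/2$, and take $\eta\leq\gamma$ as in Theorem~\ref{thm:Maker}. Set
\[
d=\lfloor1/\gamma\rfloor+1,\qquad T=\lceil8/\eta\rceil,\qquad K=v^{2d}+1,\qquad\rho=\frac1{16vTd}.
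\]
Partition $[n]$ into \emph{parts} $A_{j,i}$ of size $\lfloor n/(2Td)\rfloor$, for $j\in[T]$ and $i\in[d]$, and one further part $A_0$ of size at least $n/2$. We call an $r$--graph $G$ on $[n]$ \emph{expanding} if it has the following property.
\begin{itemize}
\item[(E)] For every part $A$, every non-empty $W\subseteq[n]$ and every $X\subseteq[n]$ with $|X|\leq n^\gamma|W|$ and $|A\setminus X|\geq\rho n$, there is a copy of $H$ in $G$ with its root in $W$ and its other vertices in $A\setminus X$.
\end{itemize}

Given $G$, we define a second auxiliary game, the \emph{tuple game}. Builder picks tuples from $[n]^v$ one at a time. Before each pick her opponent vetoes at most $\varepsilon n^v$ tuples for that pick, where $\varepsilon=2n^{-\eta}$. A \emph{block} is the vertex set of a copy of $H$ in $G$, or of a picked tuple with distinct entries. Builder wins once $[n]$ can be partitioned into blocks. Let $N=\lceil n^{1+\gamma}\rceil$.

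\begin{proposition}\label{prop:tuples}
If $G$ is expanding and $n$ is a large multiple of $v$, then Builder can win the tuple game within $TN$ picks.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:tuples}]
\ \par\smallskip
\noindent{\bf Maker's Strategy.} Let $q\leq n^{\alpha-5\zeta}$. Maker alternates between two games, facing bias $2q$ in each. If one game asks for an edge that he already owns, he counts it and makes an arbitrary move.

In the first game he builds an expanding $r$--graph. Each instance of (E) is an $\eta$--target, and there are $2^{O(sn^\gamma\log n)}$ instances with $|W|=s$. For $q_0=\lfloor n^{\alpha-2\zeta}\rfloor$ we have $sn^{r-1-\zeta}/q_0\geq sn^\zeta$, so Theorem~\ref{thm:Maker} applies with bias $q_0$. Maker credits Breaker with imaginary edges, so that Breaker receives $q_0$ new edges in each turn of this game. He thus obtains an expanding $G$ with at most $n^r/q_0$ edges.

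The second game does not depend on the outcome of the first. Consider every expanding $G$ with at most $n^r/q_0$ edges. For each, consider every sequence of picks in the tuple game after which Builder has not yet won, but can force a win within $TN$ picks in total. More than $\varepsilon n^v$ next picks preserve her win, and at least $n^{v-\eta}$ of them have distinct entries. Viewed as injections $V(H)\to[n]$, they form an $\eta$--target with $W=[n]$. The logarithm of the number of these targets is
\[
O\big((n^{r-\alpha+2\zeta}+n^{1+\gamma})\log n\big)=o\big(n^{r-\zeta}/q\big),
\]
so Maker can reach them all by Theorem~\ref{thm:Maker}.

At the end, take the $G$ built in the first game. Starting from the empty sequence, repeatedly append a tuple that preserves Builder's win and carries a copy of $H$ in Maker's $r$--graph. The resulting partition into blocks gives an $H$--factor.

\smallskip
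\noindent{\bf Breaker's Strategy.} Let $\beta>\alpha$. If $\alpha=r-1$, then against bias $n^\beta$ Maker gets only $o(n)$ edges. Otherwise $\beta\,m(H,y)>1$ for every $y\in V(H)$. With bias $vn^\beta$, Breaker applies Theorem~\ref{thm:Breaker} to all $y$ at once and keeps a fixed vertex out of every copy of $H$.
\end{proof}

The opponent in the tuple game can veto all tuples through any given vertex. Builder therefore has to keep him uncertain about which vertices are still uncovered. When he learns of one, she uses $G$ to trade it for a bounded number of random vertices. We describe this trade first.

\subsection{Exchanging uncovered vertices}

We use Haxell's theorem~\cite{Hax} in the following form. Suppose we are given $s$--uniform hypergraphs such that the union of any $t\geq1$ of them has no vertex cover with fewer than $2st$ vertices. Then one can choose an edge from each so that the chosen edges are pairwise disjoint.

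In each part $A_{j,i}$ choose a maximal family of disjoint copies of $H$ in $G$. By (E), fewer than $\rho n$ of its vertices remain uncovered, which makes fewer than $n/(16v)$ in total. By (E) and Haxell's theorem, these vertices are the roots of disjoint copies whose other vertices lie in $A_0$. We call all the copies chosen so far \emph{tiles}, and write $\mM_{j,i}$ for the set of tiles meeting $A_{j,i}$. These sets are pairwise disjoint, and $\mM_{j,i}$ covers $A_{j,i}$. At least $n/4$ vertices lie in no tile. Let $\mM_j=\bigcup_i\mM_{j,i}$.

A \emph{$j$--exchange} for a vertex $w$ outside the tiles of $\mM_j$ removes $O(1)$ tiles of $\mM_j$. It replaces them by disjoint copies of $H$ in $G$ that cover $w$, all but exactly $K$ vertices of the removed tiles, and nothing else. The $K$ uncovered vertices are its \emph{leaves}.

\begin{lemma}\label{lem:exchange}
Let $R$ be a set of at most $n^{1-1/T}$ vertices outside the tiles of $\mM_j$, and let $g=|R|-\lfloor|R|n^{-\gamma/2}\rfloor$. There is a random sequence of $g$ $j$--exchanges, for distinct vertices of $R$ and removing disjoint sets of tiles, with the following property. Given the earlier exchanges, any fixed vertex is a leaf of the next one with probability $O(1/n)$.
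\end{lemma}

\begin{proof}
Suppose that fewer than $g$ exchanges have been chosen. Call their $O(|R|)$ tiles \emph{used}, and let $R'$ be the set of vertices of $R$ not yet served, so that $|R'|>|R|n^{-\gamma/2}$. We claim that for every set $L$ of at most $\rho n$ vertices, some vertex of $R'$ has an exchange that removes no used tile and has no leaf in $L$. The claim yields $\lfloor\rho n/K\rfloor$ possible next exchanges with pairwise disjoint sets of leaves, and we choose one of them uniformly.

To prove the claim, let $B_d=L$ and make the following definitions for $i=d,\dots,1$. Let $X_i$ be the union of the tiles of $\mM_{j,i}$ that are used or meet $B_i$. Call a copy of $H$ \emph{$i$--admissible} if its non-root vertices lie in $A_{j,i}\setminus X_i$. Let $B_{i-1}$ consist of the vertices $u$ for which some set $Y_u$ of at most $vK$ vertices contains a non-root vertex of every $i$--admissible copy in $G$ with root $u$.

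Then $|B_{i-1}|\leq2|X_i|n^{-\gamma}$. Otherwise take $W\subseteq B_{i-1}$ of size $\lfloor2|X_i|n^{-\gamma}\rfloor+1$ and let $X=X_i\cup\bigcup_{u\in W}Y_u$. We have $|X|\leq n^\gamma|W|$, and inductively $|X|\leq v\rho n+o(n)$, so (E) gives a contradiction. Since $d\gamma>1$, iterating this bound gives $|B_0|=O(|R|n^{-\gamma})+o(1)<|R'|$.

Choose $w\in R'\setminus B_0$ and put $S_0=\{w\}$. Suppose that $S_{i-1}$ is disjoint from $B_{i-1}\cup A_{j,i}$ and has at most $v^{2i-2}$ vertices. We can then greedily choose disjoint $i$--admissible copies rooted at its vertices. Remove the tiles of $\mM_{j,i}$ that these copies meet, and let $S_i$ be the set of vertices of those tiles left uncovered. Then $|S_i|\leq v^{2i}$, and $S_i$ avoids $B_i$ as well as $A_{j,i+1}$ if $i<d$.

In the end $S_d$ avoids $L$ and $|S_d|\equiv1\pmod v$. Removing further unused tiles disjoint from $L$ brings the number of leaves to exactly $K$.
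\end{proof}

\subsection{Proof of Proposition~\ref{prop:tuples}}

Builder hides the tuples she needs among uniformly random ones. The division into rounds follows the fragmentation method of~\cite{ALWZ,FKNP}. The comparison of two samples from a posterior distribution comes from Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}, and the restoration of spread by fixing coordinates from~\cite{GLMWZ}. For another recent combination of container and threshold methods, which we do not use, see~\cite{CPP}.

Fix a strategy of the opponent. It suffices to find one play against it that Builder wins. We construct it in $T$ rounds of $N$ picks each. Let $s_j=n^{1-(j-1)/T}$. At the start of round $j$, with all earlier picks fixed, we will have a set $R\subseteq[n]$ and a probability distribution on sequences $u=(u_1,\dots,u_s)$ of distinct vertices outside $R$, with the following properties.
\begin{itemize}
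\item[(P1)] $s_j/4\leq s\leq s_j$ and $|R|\leq s_j/(8vK)$, and $R=\emptyset$ if $j=1$.
\item[(P2)] For a constant $C_j$ we have $\PP(u_Y=a)\leq(C_j/n)^{|Y|}$ for all $Y\subseteq[s]$ and $a\in[n]^Y$.
\item[(P3)] For every $u$ in the support, the vertices outside $R$ and $u$ can be partitioned into blocks, among which are all tiles of $\mM_j,\dots,\mM_T$.
\end{itemize}
For $j=1$ let $u$ be a uniformly random ordering of the vertices in no tile. We now describe round $j$. The letter $C$ denotes constants that may change from line to line.

\medskip
\noindent{\bf The random picks.} Sample $u$, and independently sample $g$ exchanges for $R$ as in Lemma~\ref{lem:exchange}. Let $s'=\lfloor s_{j+1}\rfloor$ if $j<T$ and $s'=0$ if $j=T$, and \emph{reserve} the last $s'$ entries of $u$. By a fixed rule on the indices, arrange the other entries and the $gK$ leaves into disjoint $v$--tuples $z_1,\dots,z_h$, so that every leaf is the first entry of a tuple and fewer than $v$ entries of $u$ are left over. This is possible by (P1), and $h\leq s_j$.

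Choose a uniformly random injection $\sigma:[h]\to[N]$. The \emph{secret} $\theta$ consists of $u$, the exchanges and $\sigma$. Define $\tau=(\tau_1,\dots,\tau_N)$ by $\tau_{\sigma(i)}=z_i$, with all other entries independent and uniform in $[n]^v$. Builder picks $\tau_1,\dots,\tau_N$ in order. If $\tau_t$ is vetoed, we say that position $t$ \emph{fails}, and she picks the first allowed tuple in some fixed order instead. The set of failing positions is thus a function of $\tau$ alone.

Let $Q$ be the uniform distribution on sequences of $N$ tuples. Given $\theta$, the density of $\tau$ with respect to $Q$ is
\[
L_\theta(\tau)=n^{vh}\,\mathbf 1[\tau_{\sigma(i)}=z_i\text{ for all }i].
\]
Its unconditional density is $Z(\tau)=\EE_\theta L_\theta(\tau)$. Call $\tau$ \emph{typical} if $Z(\tau)\geq1/10$ and at most $11\varepsilon N$ positions fail. We have $\PP(Z(\tau)<1/10)\leq1/10$. Each position outside the image of $\sigma$ fails with probability at most $\varepsilon$, and $h\leq\varepsilon N$. By Markov's inequality, $\tau$ is typical with probability at least $4/5$.

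\medskip
\noindent{\bf A second moment estimate.} Given $\tau$, let $\theta'$ be an independent sample from the conditional distribution of $\theta$. We mark its components by primes. Call $I\subseteq[h]$ \emph{scattered} if no two tuples indexed by $I$ contain leaves of the same exchange. We claim that for scattered $I$ and any set $Y$ of reserved indices,
\begin{equation}\label{eq:second}
\PP\big(\tau\text{ is typical},\ \sigma'_I=\sigma_I,\ u'_Y=u_Y\big)\leq10\,(C/N)^{|I|}\,(C/n)^{|Y|}\exp(Chn^{-\gamma}).
\end{equation}
By Bayes' formula and $Z\geq1/10$, the left side is at most
\[
10\,\EE_{\theta,\theta'}\Big[\mathbf 1[\sigma'_I=\sigma_I,\ u'_Y=u_Y]\ \EE_Q\big[L_\theta L_{\theta'}\big]\Big],
\]
where now $\theta$ and $\theta'$ are independent unconditioned secrets. The inner expectation is the product of $n^v\mathbf 1[z'_{i'}=z_i]$ over all pairs with $\sigma'(i')=\sigma(i)$. We call $i$ the \emph{partner} of $i'$. Each index of $I$ is its own partner.

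Fix $\theta$ and the exchanges of $\theta'$. We sum over the set $I'\subseteq[h]\setminus I$ of further indices that have a partner, and over their partners. The required values of $\sigma'$ occur with probability at most $(2/N)^{|I|+|I'|}$. Since $u'$ is independent of the exchanges, (P2) gives a factor $C_j/n$ for each entry of $u'$ that is indexed by $Y$ or lies in a tuple indexed by $I\cup I'$. The tuples contribute as follows.
\begin{itemize}
\item An index of $I'$ whose tuple has no leaf has at most $h$ possible partners. It contributes at most $Ch/N\leq Cn^{-\gamma}$.
\item An index of $I'$ whose tuple has a leaf has at most one possible partner, as the tuples $z_i$ are disjoint. It contributes at most $Cn/N\leq Cn^{-\gamma}$.
\item An index of $I$ contributes at most $C/N$ if its tuple has no leaf. Otherwise it contributes at most $Cn/N$ times the indicator that this leaf is the same in both secrets.
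\end{itemize}
The sum over $I'$ is at most $(1+Cn^{-\gamma})^h$. Finally we average over the exchanges of $\theta'$. As $I$ is scattered, Lemma~\ref{lem:exchange} gives a factor $C/n$ for each of the indicators. This proves~\eqref{eq:second}.

\medskip
\noindent{\bf Few of the tuples $z_i$ fail.} Let $t=\lceil s_jn^{-2/T}\rceil$ and note that $hn^{-\gamma}\leq t$. Let $I$ be scattered with $|I|=t$, and let $\pi_\tau$ be the conditional distribution of $\sigma_I$ given $\tau$. For typical $\tau$, the Cauchy-Schwarz inequality bounds the conditional probability that all positions in $\sigma(I)$ fail by $(11\varepsilon N)^{t/2}\|\pi_\tau\|_2$. Moreover $\|\pi_\tau\|_2^2=\PP(\sigma'_I=\sigma_I\mid\tau)$. By Jensen's inequality and~\eqref{eq:second}, the probability that $\tau$ is typical and this happens for some such $I$ is at most
\[
\binom ht(11\varepsilon N)^{t/2}\big(10\,(C/N)^t\exp(Ct)\big)^{1/2}\leq\big(Cn^{2/T-\eta/2}\big)^t=o(1).
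\]
If there is no such $I$, then
\begin{equation}\label{eq:fail}
\text{at most }K(t-1)\text{ of the positions }\sigma(1),\dots,\sigma(h)\text{ fail.}
\end{equation}

Suppose that $j=T$. Then $t=1$ and $g=|R|$. By (P3) and $v\mid n$, no entry of $u$ is left over. With positive probability all the tuples $z_i$ are picked. Together with the partition in (P3), modified by the exchanges, they partition $[n]$, and Builder wins.

\medskip
\noindent{\bf Preparing the next round.} Suppose that $j<T$ and put $y_0=s'/(16vK)$. There are $2^{s'}$ sets $Y$ of reserved indices, and $hn^{-\gamma}=o(s')$. We apply~\eqref{eq:second} with $I=\emptyset$, Markov's inequality and a union bound. For a sufficiently large constant $C'$, this shows that only with probability $o(1)$ is $\tau$ typical while the following fails:
\begin{equation}\label{eq:spread}
\PP(u'_Y=u_Y\mid\theta,\tau)\leq(C'/n)^{|Y|}\quad\text{for all sets $Y$ of at least $y_0$ reserved indices.}
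\end{equation}
Hence we can fix a value of $\tau$ given which $\theta$ satisfies both~\eqref{eq:fail} and~\eqref{eq:spread} with probability at least $1/2$. This value determines the picks of round $j$.

Let $R_\theta$ consist of the unserved vertices of $R$, the left-over entries of $u$, and the vertices of the tuples $z_i$ in failing positions. Under~\eqref{eq:fail} it has size $O(s_jn^{-2/T}+1)=o(s'/\log n)$, so it takes $\exp(o(s'))$ values. Condition on $\tau$, on~\eqref{eq:fail} and~\eqref{eq:spread}, and then on the most likely value $R^*$ of $R_\theta$. The resulting distribution $\nu$ satisfies
\[
\nu(u_Y=a)\leq\exp(o(s'))\,(C'/n)^{|Y|}<(2C'/n)^{|Y|}
\]
for every set $Y$ of at least $y_0$ reserved indices and every $a$.

Choose a maximal set $Y$ of reserved indices, possibly empty, for which some $a$ has $\nu(u_Y=a)\geq(2C'/n)^{|Y|}$. Then $|Y|<y_0$. Condition on $u_Y=a$. The new sequence consists of the reserved entries outside $Y$, and the new set $R$ is $R^*$ together with the entries of $a$.

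Property (P1) for round $j+1$ follows from the bounds on $|Y|$ and $|R^*|$. Property (P2) holds with $C_{j+1}=2C'$ by the maximality of $Y$. For (P3), take any secret in the support, apply its exchanges to the old partition, and add those of its tuples $z_i$ that were picked. The tiles of $\mM_{j+1},\dots,\mM_T$ are untouched. This completes the round and the proof. \hfill$\square$

\section{Concluding Remarks}\label{sec:remarks}

\subsection{Some values of the exponent}

Let $r=2$. For $H=K_s$, the ratio in~\eqref{eq:def} equals $(|F|+|D|-1)/2$. If $s\geq4$ we can choose both edges away from $x$, which gives $m^\star(K_s)=(s+2)/2$. In a triangle one of the two edges contains $x$, and $m^\star(K_3)=2$.

If $F$ induces a forest, then it contains a vertex $y\neq x$ of degree at most one, and $D=F\setminus\{y\}$ shows that the minimum in~\eqref{eq:def} is at most $1$. Thus forests have $m^\star=1$, and for $C_s$ only $F=V(C_s)$ matters. There the best $D$ omits a longest arc avoiding $x$ and one of the two edges, and an arc of $a$ vertices gives the ratio $1+1/a$. Choosing the two edges as far from $x$ as possible gives $a=\lceil s/2\rceil-1$. This is the value stated in the introduction.

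\subsection{The error term}

The factor $n^{o(1)}$ in Theorem~\ref{thm:main} cannot always be replaced by a constant, since the perfect matching game on $K_n$ has threshold bias of order $n/\log n$. Theorem~\ref{thm:LN} suggests that logarithms may be confined to forests.

\begin{question}
Is $q_H(n)=\Theta(n^{1/m^\star(H)})$ for every graph $H$ that contains a cycle?
\end{question}

\subsection{The probabilistic intuition}

For a single copy of $H$, one uniform random strategy is optimal~\cite{BL,KRSS}. For a rooted copy, Lemma~\ref{lem:order} and Theorem~\ref{thm:Breaker} give a dichotomy. Either the edges of $H$ have distinct closures, and a sequence of uniform random strategies on increasing time scales succeeds, or two edges share a closure, and Breaker wins by watching those two.

Allen et al.~\cite{ABKNP} conjecture that their particular random strategy is optimal up to a constant factor for every spanning graph of bounded degree. We do not settle this, but Theorem~\ref{thm:main} gives the exponent that their strategy would have to reach for factors. It would be interesting to find the corresponding exponent for connected spanning graphs of bounded degree.

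\end{document}
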